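\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bfseries Functional equations for scalar products\\ of Bethe vectors: the space of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galleas showed that the off-shell scalar product $S_n$ of the six-vertex model obeys two linear
functional equations, and solved them among polynomials of a given degree. We find all solutions
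of this system, for every anisotropy $\Delta$ and all inhomogeneities, without any regularity
assumption. If $S_n\not\equiv0$, the space of solutions has dimension $1$ for $\Delta\neq0$ and
$\lfloor n/2\rfloor+1$ for $\Delta=0$. If $S_n\equiv0$, it is infinite dimensional. The resulting
criterion for uniqueness holds for an arbitrary highest weight. We also give a system of equations
which determines the scalar product for $\mathfrak{gl}_N$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the algebraic Bethe ansatz \cite{STF,KBI} the states of an integrable model are created from a
reference vector by the entries of a monodromy matrix, and the computation of correlation functions
starts from the scalar products of these states. Their study goes back to Korepin \cite{Kor}. When
one state is an eigenvector of the transfer matrix, the scalar product is Slavnov's determinant
\cite{Sla}. When both are off-shell, it is known as a sum over partitions \cite{KBI} and as a
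multiple integral \cite{dGGS}.

Galleas \cite{Gal} proposed to characterise the off-shell scalar product by two linear functional
equations, of type A and type D, and obtained from them another multiple integral. His solution
applies to the spin-$\frac12$ chain of length $L$ with generic parameters, and it assumes that the
unknown is a trigonometric polynomial of degree $L-1$ in each variable. For uniqueness in this
class he refers to \cite{Gal11} and to the inspection of small cases. The method was carried over
to open chains in \cite{Gal14}. More is known about equations in a single set of variables. For
domain wall partition functions, Lamers proved uniqueness among analytic functions at generic
parameters \cite{Lam15}; see also \cite{Lam18}. The on-shell equation of \cite{Gal} was solved by
linear algebra in \cite{Gal16,BS}, and in \cite{BS} uniqueness is reduced to a rank condition.
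As far as we know, the solutions of the off-shell system have not been classified.

Here we give this classification. The unknown may be an arbitrary function of the two sets of
variables, or a meromorphic function on an arbitrarily small domain. Roots of unity and resonant
inhomogeneities are allowed. For any highest weight and $n\geq2$, we prove that
\begin{center}
\emph{the system determines $S_n$ up to a constant if and only if $S_n\not\equiv0$ and $\Delta\neq0$.}
\end{center}
At the free-fermion point $\Delta=0$ uniqueness fails even in the polynomial class of \cite{Gal}.
There we give an explicit basis of solutions for the spin chain. We then address the question on
higher rank which closes \cite{Gal}.

The equations say that $A(\lambda)$ and $D(\lambda)$ are symmetric for a bilinear form. If the form
were also compatible with the products $B(z)C(w)$, the usual proof of uniqueness of the contravariant
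form \cite{Jan} would apply. Our main work is to control the obstruction to this compatibility.

Section~\ref{sec:bethe} sets up Bethe vectors with an arbitrary highest weight.
Section~\ref{sec:FN} contains the equations and the main theorem, which is proved in
Section~\ref{sec:sol}. Higher rank is treated in Section~\ref{sec:rank}, and
Section~\ref{sec:concl} lists what remains open. Auxiliary proofs are collected in
Appendices~\ref{app:rel} to \ref{app:chain}.

\section{Bethe vectors for the six-vertex model}
\label{sec:bethe}

Fix $\gamma\in\CC\setminus\ii\pi\ZZ$. We put $a(\lambda)=\sinh(\lambda+\gamma)$,
$b(\lambda)=\sinh\lambda$, $c=\sinh\gamma$, $\Delta=\cosh\gamma$ and
\[
f(x,y)=\frac{a(x-y)}{b(x-y)}=\Delta+c\coth(x-y),\qquad g(x,y)=\frac{c}{b(x-y)}.
\]
A subset of $\CC$ is \emph{separated} if its points are distinct modulo $\ii\pi$.

\paragraph{Spin chain.}
Let $\mathcal R(\lambda)$ be the symmetric six-vertex matrix with weights $a,b,c$. The entries
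$A,B,C,D$ of the monodromy matrix
$\mathcal R_{01}(\lambda-\mu_1)\cdots\mathcal R_{0L}(\lambda-\mu_L)$ act on $(\CC^2)^{\otimes L}$.
The vector $\ket0$ with all spins up is killed by $C$, and $A$ and $D$ act on it by
\begin{equation}\label{chain}
\alpha(\lambda)=\prod_{j=1}^La(\lambda-\mu_j),\qquad \delta(\lambda)=\prod_{j=1}^Lb(\lambda-\mu_j).
\end{equation}

\paragraph{Yang-Baxter algebra.}
Write $G(z,w)=B(z)C(w)$. We use the following standard relations \cite{KBI}. Each of $A,B,C,D$ is a
commuting family, and
\begin{align}
A(t)B(z)&=f(z,t)B(z)A(t)-g(z,t)B(t)A(z),\label{AB}\\
A(t)C(z)&=f(t,z)C(z)A(t)-g(t,z)C(t)A(z),\label{AC}\\
K(z,w):=[C(z),B(w)]&=g(z,w)\big(A(w)D(z)-A(z)D(w)\big),\label{CB}\\
\Theta(z,w):=[A(z),D(w)]&=g(z,w)\big(G(z,w)-G(w,z)\big).\label{AD}
\end{align}
Both $K$ and $\Theta$ are symmetric in $z,w$. Relations \eqref{AB} and \eqref{AC} hold for $D$ in
place of $A$ after changing $\gamma$ to $-\gamma$ in $f$ and $g$. The quantum determinant is
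\begin{equation}\label{qdet}
A(t+\gamma)D(t)-B(t+\gamma)C(t)=A(t)D(t+\gamma)-C(t)B(t+\gamma)=\alpha(t+\gamma)\delta(t).
\end{equation}
All relations remain true after \emph{transposition}, which reverses products and exchanges $B$
and $C$.

\paragraph{Arbitrary highest weight.}
As in Korepin's generalised model \cite{Kor}, we now let $\alpha,\delta$ be any functions on a
separated set $Z$. Take linearly independent symbols $\ket Y$, one for each finite $Y\subset Z$, and
call $|Y|$ the \emph{level}. For $z\in Z\setminus Y$ set $B(z)\ket Y=\ket{Y\cup z}$ and
\begin{equation}\label{act}
A(z)\ket Y=\alpha(z)\prod_{u\in Y}f(u,z)\ket Y
-\sum_{u\in Y}g(u,z)\alpha(u)\prod_{u'\in Y\setminus u}f(u',u)\,\ket{Y_u^z},
\end{equation}
where $Y_u^z$ is $Y$ with $u$ replaced by $z$. Define $D(z)$ by the same formula with $\delta$ for
$\alpha$ and $-\gamma$ for $\gamma$. Define $C(z)$ recursively by $C(z)\ket\emptyset=0$ and
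\eqref{CB}. The right action on symbols $\bra X$ is the transposed one.

A \emph{word} is a product of these operators with distinct arguments in $Z$. It acts on the symbols
which contain none of its arguments. We write $\langle\omega\rangle$ for the coefficient of
$\ket\emptyset$ in $\omega\ket\emptyset$.

\begin{lemma}[Relations]\label{lem:rel}
The above relations and their transposes hold on the symbols $\ket Y$ and $\bra X$. Moreover,
$\langle\omega\rangle$ is also the coefficient of $\bra\emptyset$ in $\bra\emptyset\omega$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:rel}. \end{proof}

\paragraph{Off-shell scalar product.}
From now on $\alpha$ and $\delta$ are entire functions. For disjoint $n$-element sets $X,Y$ with
separated union, the scalar product is
\begin{equation}
S_n(X|Y)=\Big\langle\prod_{v\in X}C(v)\prod_{u\in Y}B(u)\Big\rangle .
\end{equation}
It is meromorphic on $\CC^{2n}$ and regular at separated configurations. It is linear in
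$(\alpha(z),\delta(z))$ for each $z\in X\cup Y$. For example,
$S_1(v|u)=g(v,u)(\alpha(u)\delta(v)-\alpha(v)\delta(u))$. Acting with one operator $C$ expresses
$S_n$ linearly through $S_{n-1}$. Hence $S_n\not\equiv0$ implies $S_j\not\equiv0$ for all $j\leq n$.

\section{Functional equations}
\label{sec:FN}

\subsection{Equations of type A and type D}

A \emph{form} of type $(m,n)$ on a separated set $Z$ is any function $F(X|Y)$ of two disjoint
subsets of $Z$ with $|X|=m$ and $|Y|=n$. The type is $(n,n)$ unless stated otherwise. We extend $F$
bilinearly to the symbols, and let words act on both sides by
\[
(F\omega)(X|Y)=F(\bra X,\ \omega\ket Y),\qquad (\omega F)(X|Y)=F(\bra X\omega,\ \ket Y).
\]
These are forms on $Z$ minus the arguments of $\omega$. The two actions commute with each other and
respect products. In every formula below, the arguments within a product are distinct, and the
formula is meant on $Z$ with all the arguments removed.

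The equations of type A and type D of \cite{Gal} are
\begin{equation}\label{system}
A(z)F=FA(z),\qquad D(z)F=FD(z).
\end{equation}
Written out, the first one reads
\begin{align*}
\alpha(z)\Big[\prod_{v\in X}f(v,z)-\prod_{u\in Y}f(u,z)\Big]F(X|Y)
&+\sum_{u\in Y}g(u,z)\alpha(u)\prod_{u'\in Y\setminus u}f(u',u)\,F(X|Y_u^z)\\
&-\sum_{v\in X}g(v,z)\alpha(v)\prod_{v'\in X\setminus v}f(v',v)\,F(X_v^z|Y)=0 .
\end{align*}
By Lemma~\ref{lem:rel}, $S_n$ is a solution. Symmetry within $X$ and within $Y$ is part of our
definition of the unknown. For the regular solutions considered in \cite{Gal} it is automatic, by
Lemma~3 there.

\subsection{Statement of the result}

Let $\mathcal S$ be the space of solutions of \eqref{system} in either of the following classes:
\begin{itemize}
\item[(a)] all functions on separated configurations $(X|Y)$ in $\CC$, the equations being imposed
whenever their $2n+1$ variables are distinct modulo $\ii\pi$;
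\item[(b)] meromorphic functions on $\Omega^{2n}$, where $\Omega\subset\CC$ is any non-empty
connected open set.
\end{itemize}
Since $K$ is symmetric, the operators $B(z)+yC(z)$ commute with each other for fixed $y\in\CC$.
For $y=1$ this is the antiperiodic transfer matrix \cite{BBOY}. Let $\Pi_j$ be the projector onto
level $j$, and put
\begin{align}
\Sigma_j(X|Y)&=\Big\langle\prod_{v\in X}\big(B(v)+C(v)\big)\;\Pi_j\prod_{u\in Y}\big(B(u)+C(u)\big)\Big\rangle,
\label{Sigma}\\
h(\lambda)&=\alpha(\lambda)\delta(\lambda+\gamma)-\alpha(\lambda+\gamma)\delta(\lambda).
\end{align}
In type $(n,n)$ we have $\Sigma_n=S_n$.

\begin{theorem}\label{main}
Let $\gamma\notin\ii\pi\ZZ$, let $\alpha,\delta$ be entire, and let $n\geq1$.
\begin{enumerate}
\item[(i)] If $\Delta\neq0$ and $S_n\not\equiv0$, then $\mathcal S=\CC S_n$.
\item[(ii)] If $\Delta=0$, $S_n\not\equiv0$ and $h\not\equiv0$, then the functions $\Sigma_{n-2k}$
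with $0\leq k\leq\lfloor n/2\rfloor$ are a basis of $\mathcal S$.
\item[(iii)] If $\Delta=0$, then $\dim\mathcal S\geq\lfloor n/2\rfloor+1$ for all $\alpha,\delta$.
\item[(iv)] If $S_n\equiv0$, then $\dim\mathcal S=\infty$.
\end{enumerate}
In cases (i) and (ii) the same description holds for the finite linear system \eqref{system} on a
generic set of $M$ points, for a suitable $M$.
\end{theorem}

For the spin chain this covers all cases. Suppose that $\gamma$ has finite order $\ell$ in
$\CC/\ii\pi\ZZ$. A \emph{closed string} is a collection of $\ell$ inhomogeneities congruent to
$\mu,\mu+\gamma,\dots,\mu+(\ell-1)\gamma$ modulo $\ii\pi$. Delete closed strings from the list
$\mu_1,\dots,\mu_L$ until none is left, and let $L_0$ be the number of remaining entries. If
$\gamma$ has infinite order, put $L_0=L$.

\begin{corollary}\label{cor}
For the weights \eqref{chain}, with arbitrary $\mu_1,\dots,\mu_L$ and $\gamma\notin\ii\pi\ZZ$,
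\[
\dim\mathcal S=\begin{cases}
1&\text{if }n\leq L_0\text{ and }\Delta\neq0,\\
\lfloor n/2\rfloor+1&\text{if }n\leq L_0\text{ and }\Delta=0,\\
\infty&\text{if }n>L_0 .
\end{cases}
\]
\end{corollary}
\begin{proof} See Appendix~\ref{app:chain}. \end{proof}

\begin{remark}
For the chain, $\Sigma_j$ is a sum of expectation values of products of $B$ and $C$. It therefore has
the polynomial structure required in \cite[Lemma 1]{Gal}. The simplest additional solution at
$\Delta=0$ is
\[
\Sigma_0(v_1,v_2|u_1,u_2)=S_1(v_1|v_2)\,S_1(u_1|u_2).
\]
Since $S_1(\mu_1|\mu_1-\gamma)=-\alpha(\mu_1)\delta(\mu_1-\gamma)$ is generically non-zero, this
solution lacks the special zeroes of \cite[Lemma 2]{Gal}. At $\Delta=0$ those zeroes do not follow
from the equations.
\end{remark}

\section{Space of solutions}
\label{sec:sol}

To use \eqref{qdet} we need points which differ by $\gamma$. We first solve the system on sets
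containing many such pairs, and remove this restriction in Section~\ref{sec:end}.

\paragraph{Generic pairs.}
Consider the ring of functions of $x_1,x_2,\dots$ generated over $\mathbb Q$ by $e^{\pm\gamma}$,
$e^{\pm x_k}$, $\alpha(x_k)$, $\delta(x_k)$, $\alpha(x_k+\gamma)$ and $\delta(x_k+\gamma)$. It is
countable, so we can fix a sequence $t_1,t_2,\dots$ at which no non-zero element vanishes. By a
\emph{pair} we always mean one of the sets $\{t_k,t_k+\gamma\}$. A separated set is
\emph{admissible} if it contains all but finitely many pairs. It stays admissible when finitely many
points are removed. By \emph{generic sets} we mean disjoint finite subsets of $\{t_1,t_2,\dots\}$
which lie in the given admissible set and avoid the points already in use. If $S_j\not\equiv0$, then
$S_j$ does not vanish on generic sets.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $H$ be a form on an admissible set $Z$. If $HA(t)A(t+\gamma)=0$ for every pair
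$\{t,t+\gamma\}\subset Z$, then $H=0$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:cancel}. \end{proof}

\begin{lemma}[Operators of rank one]\label{lem:P}
For $|U|=|W|=n$, the word $P(U,W)=\prod_{u\in U}B(u)\prod_{w\in W}C(w)$ is a linear combination of
words in $A$, $D$ and $G$, each having $U\cup W$ as its set of arguments. On level $n$ it acts by
\begin{equation}\label{rankone}
P(U,W)\ket Y=S_n(W|Y)\ket U,\qquad \bra XP(U,W)=S_n(X|U)\bra W .
\end{equation}
\end{lemma}
\begin{proof} See Appendix~\ref{app:P}. \end{proof}

\subsection{The case $\Delta\neq0$}

Assume that $\Delta\neq0$ and $S_n\not\equiv0$. Let $F$ be a solution on an admissible set $Z$. We
show that $F$ is a multiple of $S_n$ by studying the \emph{derived forms}
\begin{equation}\label{E}
E(z,w)=FG(z,w)-G(z,w)F .
\end{equation}

\paragraph{Step 1.}
The form $F$ commutes with all words in $A$ and $D$. Hence \eqref{AD} and \eqref{qdet} give
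\begin{equation}\label{Esym}
E(z,w)=E(w,z),\qquad E(t,t+\gamma)=0 .
\end{equation}

\paragraph{Step 2.}
\emph{Every derived form is a solution.} By \eqref{AB} and \eqref{AC},
\begin{align}
A(t)G(z,w)={}&f(z,t)f(t,w)\,G(z,w)A(t)-f(z,t)g(t,w)\,G(z,t)A(w)\nonumber\\
&-g(z,t)f(z,w)\,G(t,w)A(z)+g(z,t)g(z,w)\,G(t,z)A(w).\label{AG}
\end{align}
Taking the commutator with $F$ replaces $G$ by $E$ throughout. We now use the symmetry of $E$ and
the identities
\[
f(z,t)f(t,w)=1+\frac{c\,a(z-w)}{b(z-t)b(t-w)},\qquad
g(z,t)g(z,w)-f(z,t)g(t,w)=-g(t,w)f(z,w).
\]
The result is
\begin{equation}\label{key}
A(t)E(z,w)-E(z,w)A(t)=\frac{c\,f(z,w)}{b(z-t)b(t-w)}\,\Lambda ,
\end{equation}
where
\[
\Lambda=b(z-w)E(z,w)A(t)+b(w-t)E(w,t)A(z)+b(t-z)E(t,z)A(w).
\]
Under $z\leftrightarrow w$, the left side of \eqref{key} and the product $b(z-t)b(t-w)$ are
invariant, while $\Lambda$ changes sign. So $(f(z,w)+f(w,z))\Lambda=2\Delta\Lambda=0$. Since
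$\Delta\neq0$, we obtain
\begin{equation}\label{three}
\sum_{\mathrm{cyc}(z,w,t)}b(z-w)E(z,w)A(t)=0 ,
\end{equation}
and $E(z,w)$ commutes with $A(t)$. The same computation with $-\gamma$ for $\gamma$ shows that it
commutes with $D(t)$.

\paragraph{Step 3.}
\emph{For distinct $z_1,\dots,z_4\in Z$ we have $E(z_1,z_2)\Theta(z_3,z_4)=0$.} We start from two
relations, valid for any four distinct points:
\begin{equation}\label{dual}
\sum_{\mathrm{cyc}(x,y,z)}b(x-y)E(x,y)\Theta(z,w)=0,\qquad
\sum_{\mathrm{cyc}(x,y,z)}b(x-y)E(z,w)\Theta(x,y)=0 .
\end{equation}
The first is the commutator of \eqref{three} with $D(w)$. For the second, \eqref{AD} shows that
$\sum_{\rm cyc}b(x-y)\Theta(x,y)G(z,w)$ is $c$ times the alternating sum, over permutations of
$x,y,z$, of
\[
B(x)C(y)B(z)C(w)=B(x)B(z)C(y)C(w)+B(x)K(y,z)C(w).
\]
One term on the right is symmetric in $x,z$ and the other in $y,z$, so this sum vanishes. Its
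commutator with $F$ is the second relation, because $E$ commutes with $\Theta$ by Step~2.

Choose two pairs $\{t,t+\gamma\}$ and $\{u,u+\gamma\}$ in $Z$ avoiding the $z_i$. Let $T$ be the
set of all eight points. For distinct $x,y,z,w\in T$, let $\nu(xy|zw)$ be the value of
\[
b(x-y)\,E(x,y)\,\Theta(z,w)\prod_{v\in T\setminus\{x,y,z,w\}}A(v)
\]
at a fixed configuration $(X|Y)$ outside $T$. It is antisymmetric in $x,y$ and symmetric in $z,w$.
Moving $\Theta$ to the left of $E$ and using \eqref{three}, we get for five distinct points
\begin{equation}\label{cocycle}
\nu(xy|zw)+\nu(yv|zw)+\nu(vx|zw)=0 .
\end{equation}

Let $\mathcal Q$ be the span of $e^{2\lambda},1,e^{-2\lambda}$. For each four-element subset
$\{x_1,\dots,x_4\}$ of $T$ there is $p\in\mathcal Q$, unique up to an additive constant, such that
\begin{equation}\label{p}
\nu(x_ix_j|x_kx_l)=p(x_i)-p(x_j)\qquad\text{whenever }\{i,j,k,l\}=\{1,2,3,4\}.
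\end{equation}
To see this, consider the numbers $\nu(x_ix_4|x_jx_k)/b(x_i-x_4)$ for $i=1,2,3$. The second relation
in \eqref{dual} says that they are the values at $x_1,x_2,x_3$ of a linear combination $r$ of
$e^{\lambda}$ and $e^{-\lambda}$. Then $p(\lambda)=b(\lambda-x_4)r(\lambda)$ satisfies \eqref{p} for
$j=4$, and the first relation in \eqref{dual} gives the other cases. Uniqueness holds because an
element of $\mathcal Q$ is determined by its values at three separated points.

Now let $x,y,z\in T$ lie outside $\{t,t+\gamma\}$. Let $p$ and $\tilde p$ belong to $\{t,x,y,z\}$
and $\{t+\gamma,x,y,z\}$, normalised by $p(t)=\tilde p(t+\gamma)=0$. By \eqref{cocycle} and
$E(t,t+\gamma)=0$, they agree at $x$, $y$ and $z$. Hence $p=\tilde p$, this function vanishes at $t$
and $t+\gamma$, and
\begin{equation}\label{qt}
p=\eta\,q_t\quad\text{for some }\eta\in\CC,\qquad q_t(\lambda)=b(\lambda-t)b(\lambda-t-\gamma).
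\end{equation}
The same holds for the other pair. By genericity,
\begin{equation}\label{qq}
q_t(u+\gamma)-q_t(u)=c\sinh2(u-t)\neq0 ,
\end{equation}
whereas $q_u$ vanishes at both $u$ and $u+\gamma$. So $1,q_t,q_u$ are linearly independent.

Take distinct $x,y,z\in\{z_1,\dots,z_4\}$. Up to additive constants, the function attached to
$\{t,u,y,z\}$ is a multiple of $q_t$ and also of $q_u$. It is therefore constant, and
$\nu(tu|yz)=0$. By \eqref{cocycle}, $\nu(xt|yz)=\nu(xu|yz)$, and likewise after permuting $x,y,z$.
Thus the functions $\eta q_t$ and $\eta'q_u$ attached to $\{t,x,y,z\}$ and $\{u,x,y,z\}$ agree at
three points. They are then equal, hence zero. This gives $\nu(xt|yz)=0$, and by \eqref{cocycle}
\[
\nu(z_1z_2|z_3z_4)=\nu(z_1t|z_3z_4)-\nu(z_2t|z_3z_4)=0 .
\]
The two pairs and $(X|Y)$ were arbitrary. Two applications of Lemma~\ref{lem:cancel} prove the claim.

\paragraph{Step 4.}
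Let $\omega$ be a linear combination of words in $A,D,G$ with a common set of arguments. Call
$\omega$ \emph{null}, and write $\omega\sim0$, if $E\omega=0$ for every derived form $E$ of every
solution on a cofinite subset of $Z$, whenever this product is defined.

Null elements stay null when multiplied on the right by $A$, $D$ or $G$. The same holds on the
left. Indeed, by Step~2, $EA\omega=A(E\omega)$ and $ED\omega=D(E\omega)$. Also
$EG\omega=G(E\omega)+E'\omega$, where $E'$ is a derived form of the solution $E$.

\emph{We claim that $A$, $D$ and $G$ all commute modulo null elements.} By Step~3, $\Theta\sim0$.
So $A$ commutes with $D$, and $G(z,w)\sim G(w,z)$. The computation of Step~2 now applies to
\eqref{AG} itself, and shows that $G$ commutes with $A$ and $D$. It remains to treat
$\Gamma_{ij,kl}=[G_{ij},G_{kl}]$, where an index $i$ stands for the argument $z_i$. We have
\[
G_{13}G_{24}-G_{14}G_{23}=B_1K_{32}C_4-B_1K_{42}C_3 .
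\]
By \eqref{CB} and \eqref{AC}, the right side equals a combination $\Xi$ of words with one letter $G$,
one $A$ and one $D$. Transposition gives $G_{42}G_{31}-G_{32}G_{41}=\Xi^{\rm t}$, and
$\Xi^{\rm t}\sim\Xi$ by what we have just shown. Subtracting, we find
$\Gamma_{13,24}\sim\Gamma_{14,23}$. So the class of $\Gamma_{13,24}$ is invariant under the
transpositions $(13)$, $(24)$ and $(34)$, hence under all permutations. It changes sign under
$(12)(34)$, so it is zero.

\paragraph{Step 5.}
By Step~4 and Lemma~\ref{lem:P}, $\omega=[P(U,W),P(U',W')]$ is null. By \eqref{rankone}, every form
$H$ satisfies
\begin{equation}\label{Hom}
(H\omega)(X|Y)=H(X|U)S_n(W|U')S_n(W'|Y)-H(X|U')S_n(W'|U)S_n(W|Y).
\end{equation}
Let $P''=P(U'',W'')$. By Lemma~\ref{lem:P} and the Leibniz rule, $FP''-P''F$ is a combination of terms
$\omega_1E\omega_2$, where $\omega_1,\omega_2$ are words in $A,D,G$. Hence $(FP''-P''F)\omega=0$,
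that is,
\begin{equation}\label{prop}
F(X|U'')\,(S_n\omega)(W''|Y)=S_n(X|U'')\,(F\omega)(W''|Y).
\end{equation}

Suppose first that $S_n\omega$ is not identically zero as a function of its $6n$ variables. Take
generic sets for $U,W,U',W',W'',Y$. Then \eqref{prop} shows that $F$ is a constant multiple of $S_n$
outside these sets.

Suppose instead that $S_n\omega\equiv0$. Taking $X,U''$ generic in \eqref{prop} gives $F\omega=0$.
For generic $U',W,W',Y$, formula \eqref{Hom} then reads $F(X|U)=F(X|U')\rho(U)$, where $\rho$ does not
depend on the solution $F$. The transposed form $(X|Y)\mapsto F(Y|X)$ is also a solution. Applying
the same argument to it, with four new generic sets, we get
\[
F(X|U)=F(X'|U')\,\rho'(X)\,\rho(U)
\]
with $X'$ generic and $\rho'$ independent of $F$. The same formula holds for $S_n$, and
$S_n(X'|U')\neq0$. Again $F$ is a constant multiple of $S_n$ outside the chosen generic sets.

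In both cases the generic sets can be chosen to avoid any given configuration. The constant does not
depend on the choice, since $S_n\neq0$ on further generic sets. Thus $F\in\CC S_n$ on all of $Z$.

\subsection{The case $\Delta=0$}

Now $f$ is antisymmetric, $f(t,t+\gamma)=f(t+\gamma,t)=0$ and $f(t,z)f(t+\gamma,z)=-1$. We consider
all types $(m,n)$ with $m-n$ even. A form of such a type is called a solution if
\begin{equation}\label{mn}
FA(z)=(-1)^{(n-m)/2}A(z)F,\qquad FD(z)=(-1)^{(n-m)/2}D(z)F .
\end{equation}
Let $\Sigma_j^{m,n}$ be the form \eqref{Sigma} of type $(m,n)$, with $j\geq0$ and $n-j$ even. It
vanishes for $j>\min(m,n)$. Forms with a negative $m$ or $n$ are taken to be zero.

\paragraph{Step 6.}
\emph{Each $\Sigma_j^{m,n}$ is a solution.} The coefficients in \eqref{AC} are now minus those in
\eqref{AB}. Hence $B_\pm=B\pm C$ satisfy
\[
A(t)B_+(z)=f(z,t)B_-(z)A(t)-g(z,t)B_-(t)A(z).
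\]
Formula \eqref{act} results from repeated use of \eqref{AB} and the commutativity of the $B$'s. So
the maps $\Psi_\pm\ket Y=\prod_{u\in Y}B_\pm(u)\ket\emptyset$ satisfy $A(t)\Psi_+=\Psi_-A(t)$. On
level $n$ we have $\Pi_j\Psi_-=(-1)^{(n-j)/2}\Pi_j\Psi_+$. Inserting $A(t)$ next to $\Pi_j$ in
\eqref{Sigma} therefore gives $(-1)^{(n-j)/2}\Sigma_jA(t)$. By transposition it also gives
$(-1)^{(m-j)/2}A(t)\Sigma_j$. The same holds for $D$, and \eqref{mn} follows.

\paragraph{Step 7.}
In Steps 7--9 we assume that $h\not\equiv0$ and $S_{\max(m,n)}\not\equiv0$. Let $\{t,t'\}$ be a pair,
with $t'=t+\gamma$. Since $2\gamma$ is an odd multiple of $\ii\pi$, replacing the point $t$ by
$t+2\gamma$ preserves $f(\cdot,t)$ and changes the sign of $g(\cdot,t)$. If we keep the values of
$\alpha$ and $\delta$, this only changes the signs of $B(t)$, $C(t)$ and the symbols containing $t$.
So \eqref{qdet} for the points $t'$ and $t'+\gamma$ yields
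$A(t)D(t')+B(t)C(t')=\alpha(t)\delta(t')$. Comparing with \eqref{qdet} for $t$ and $t'$, we find
\begin{equation}\label{h}
B(t)C(t')+C(t)B(t')=h(t)\neq0 .
\end{equation}
Put $\beta=B(t)B(t')$ and $\bar\beta=C(t)C(t')$; these are the averages of \cite{Tar}. Then
\[
\big(B(t)+yC(t)\big)\big(B(t')+yC(t')\big)=\beta+y\,h(t)+y^2\bar\beta
\]
commutes with $B(z)+yC(z)$ for all $y$. Hence $\beta$ and $\bar\beta$ commute with $B$ and $C$. In
particular, $\bar\beta$ kills every $\ket Y$ and $\beta$ kills every $\bra X$. By \eqref{act} and its
transpose, $A$ and $D$ anticommute with $\beta$ on the $\ket Y$ and with $\bar\beta$ on the $\bra X$.

It follows that
\[
\mathsf R_tF=F\beta/h(t),\qquad \mathsf L_tF=\bar\beta F/h(t)
\]
send solutions of type $(m,n)$ to solutions of types $(m,n-2)$ and $(m-2,n)$. These operations
commute with multiplication by $B$ and $C$ on either side, and with each other for different pairs.
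They satisfy
\begin{equation}\label{RL}
\mathsf R_t\Sigma_j^{m,n}=\Sigma_j^{m,n-2},\qquad \mathsf L_t\Sigma_j^{m,n}=\Sigma_j^{m-2,n}.
\end{equation}
The forms $\Sigma_j^{m,n}$ with $j\leq\min(m,n)$ are therefore linearly independent on every
admissible set. Indeed, take the least $j$ occurring in a linear relation, and reduce the relation to
type $(j,j)$ by \eqref{RL}. Only $\Sigma_j^{j,j}=S_j\neq0$ survives.

\paragraph{Step 8.}
Let $\mathcal E$ be the span of the words of even length in $A$ and $D$, including the empty word.
Every solution commutes with $\mathcal E$. By \eqref{qdet}, \eqref{CB} and \eqref{AD}, $\mathcal E$
contains $C(t)B(t')$ and
\[
\varepsilon(z,w)=B(z)C(w)-C(z)B(w)=G(z,w)-G(w,z)-K(z,w).
\]
A word in $\mathcal E$ moves through $B$ and through $C$ with the same coefficients. Hence
$\mathcal E$ also contains
\begin{multline*}
B(z)\varepsilon(w,t)C(t')-C(z)\varepsilon(w,t)B(t')\\
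=B(z)B(w)\bar\beta+C(z)C(w)\beta-h(t)G(z,w)+\varepsilon(z,w)C(t)B(t'),
\end{multline*}
where we used \eqref{h}. Taking the commutator with a solution $F$, we find for its derived form
\eqref{E}
\begin{equation}\label{Eff}
E(z,w)=(\mathsf R_tF)\,C(z)C(w)-B(z)B(w)\,(\mathsf L_tF).
\end{equation}

\paragraph{Step 9.}
\emph{The $\Sigma_j^{m,n}$ span the solutions on every admissible set $Z$.} We use induction on
$m+n$. Let $F$ be a solution. For each pair in $Z$ the induction hypothesis gives
\[
\mathsf R_tF=\sum_{j\leq\min(m,n-2)}r_j(t)\Sigma_j^{m,n-2},\qquad
\mathsf L_tF=\sum_{j\leq\min(m-2,n)}l_j(t)\Sigma_j^{m-2,n}.
\]
The coefficients do not depend on the pair. To see this, let $\hat r_j,\hat l_j$ be their differences
for two pairs. By \eqref{Eff},
\[
\sum_j\hat r_j\,\Sigma_j^{m,n-2}\,C(z)C(w)=B(z)B(w)\sum_j\hat l_j\,\Sigma_j^{m-2,n}.
\]
Suppose that $j$ is the least index with $\hat r_j\neq0$ or $\hat l_j\neq0$. If $\hat r_j\neq0$,
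reduce this identity to type $(j,j+2)$ by \eqref{RL}. What remains is
$\hat r_jS_{j+2}(X\cup\{z,w\}|Y)=0$, which fails on generic sets. If $\hat l_j\neq0$, reduce to type
$(j+2,j)$ instead.

Next, $\mathsf L_u\mathsf R_tF=\mathsf R_t\mathsf L_uF$ and Step~7 give $r_j=l_j$ whenever both are
defined. After subtracting a combination of the $\Sigma_j^{m,n}$, we may therefore assume that
$\mathsf R_tF=\mathsf L_tF=0$ for all pairs in $Z$. By \eqref{Eff}, $F$ then commutes with every
$G(z,w)$.

The words in Lemma~\ref{lem:P} contain an even number of letters $A,D$. So $F$ commutes with $P(U,W)$
for $|U|=|W|=\max(m,n)$. If $m\neq n$, this operator kills the lower level, and \eqref{rankone} gives
$F=0$. If $m=n$, we get
\[
F(X|U)S_n(W|Y)=S_n(X|U)F(W|Y),
\]
and $F\in\CC S_n$ as at the end of Step~5. This completes the induction. Its initial cases
$m=n\leq1$ are included, since there $\mathsf R_tF=\mathsf L_tF=0$ automatically.

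\subsection{End of the proof of Theorem \ref{main}}
\label{sec:end}

Every separated configuration lies in an admissible set. The basis solutions found above are
independent on any cofinite family of pairs. This proves (i) and (ii) in class (a). A function of
class (b) need not be defined on pairs, so a further argument is required.

\paragraph{Step 10.}
Let $d$ be the dimension asserted in (i) or (ii). Let $Z_m$ be the union of the first $m$ pairs, and
$Z_\infty$ the union of all pairs. Regard the values $F(X|Y)$ as unknowns and the equations as linear
combinations of them. Choose $d$ unknowns $\xi_1,\dots,\xi_d$, supported on some $Z_{m_0}$, whose
values determine a solution on $Z_\infty$. By linear duality, every unknown on $Z_\infty$ is a finite
linear combination of the $\xi_i$ and of equations.

Choose $m\geq2m_0+2n$ so large that the equations on $Z_m$ suffice for all the unknowns on
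$Z_{m_0+2n}$. For each unknown this is a condition on ranks of matrices. By the choice of the $t_k$,
such a condition is preserved when the pairs numbered $m_0+1,\dots,m$ are permuted. Every unknown on
$Z_m$ involves at most $2n$ pairs, so it too is a combination of the $\xi_i$ and of equations on
$Z_m$. The finite system on $Z_m$ thus has at most $d$ independent solutions.

The matrix of this system is holomorphic on separated configurations of $2m$ points. The same bound
therefore holds on a generic set of $M=2m$ points. Our $d$ solutions are independent on $Z_{m_0}$,
hence on any $2m_0$ points in general position. This proves the last statement of
Theorem~\ref{main}.

Now let $F$ be of class (b). On a generic $(z_1,\dots,z_M)\in\Omega^M$ it is a linear combination of
the $d$ basis solutions. By Cramer's rule, the coefficients are meromorphic functions of the first
$2m_0$ points alone. They are also functions of the next $2m_0$ points alone. Hence they are
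constant, and (i) and (ii) follow.

\paragraph{Step 11.}
For (iii) and (iv) we deform the highest weight, in the spirit of the Jantzen filtration \cite{Jan}.
Replace $(\alpha,\delta)$ by $(\alpha+\epsilon\varphi,\delta+\epsilon\psi)$ with $\varphi,\psi$
entire. The solutions obtained below are meromorphic on $\CC^{2n}$ and regular at separated
configurations, so the argument covers both classes.

For (iii), choose $\varphi,\psi$ so that $\epsilon=1$ gives the homogeneous chain of length $n$. By
Appendix~\ref{app:chain}, (ii) applies to this chain. The $\Sigma_{n-2k}$ are polynomials in
$\epsilon$ with values in a finite-dimensional space of functions. They are independent at
$\epsilon=1$, hence for small $\epsilon\neq0$. As $\epsilon\to0$, their span has a limit point in
the Grassmannian. By Step~6 and continuity, this subspace consists of solutions for
$(\alpha,\delta)$.

For (iv), expand the deformed scalar product as $\sum_k\epsilon^kS^{(k)}[\varphi,\psi]$. Let $k$ be
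least such that $S^{(k)}[\varphi,\psi]\not\equiv0$ for some $\varphi,\psi$. Such a $k$ exists,
because $S^{(2n)}$ is the scalar product with weights $(\varphi,\psi)$. Also $k\geq1$, because
$S_n\equiv0$. The order $\epsilon^k$ of the deformed equations shows that
$S^{(k)}[\varphi,\psi]\in\mathcal S$ for all $\varphi,\psi$.

Fix $\varphi,\psi$ for which this function is non-zero, and take any finite number of disjoint
configurations at which it does not vanish. Let $\chi_i$ be a polynomial equal to $1$ at the points of
the $i$-th configuration and to $0$ at the points of the others. The solution
$S^{(k)}[\chi_i\varphi,\chi_i\psi]$ is non-zero at the $i$-th configuration and zero at the others.
These solutions are independent, so $\dim\mathcal S=\infty$. \qed

\section{Higher rank}
\label{sec:rank}

Equations \eqref{system} say that the transfer matrix $\phi_1A+\phi_2D$ is symmetric for every twist.
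For $\mathfrak{gl}_N$ the diagonal entries $T_{ii}$ are not enough. On the two-dimensional zero weight
space of the adjoint evaluation module of $\mathfrak{gl}_3$ they act by scalars, so they are symmetric
for every bilinear form. We show that the fused transfer matrices are enough.

\paragraph{Algebra.}
Let $\mathcal Y$ be the Yangian of $\mathfrak{gl}_N$ \cite{Mol}, or its trigonometric version, the
$q$-Yangian \cite{GM}, with $q$ transcendental. It is generated by the coefficients of
$T_{ij}(x)=\sum_{r\geq0}t_{ij}^{(r)}x^{-r}$ and the inverses of $\kappa_i=t_{ii}^{(0)}$. In the
rational case $t_{ij}^{(0)}=\delta_{ij}$. In the trigonometric case $t_{ij}^{(0)}=0$ for $i<j$. Give
$t_{ij}^{(r)}$ the weight $e_i-e_j$, and let $\mathcal Y_\sigma$ be the component of weight $\sigma$.

For $I\subset\{1,\dots,N\}$, let $T_I(x)$ be the quantum minor with rows and columns $I$. The fused
transfer matrices with twist $\phi$ are $\sum_{|I|=k}\prod_{i\in I}\phi_i\,T_I(x)$. Let $\ket0$ and
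$\bra0$ generate left and right highest weight modules with the same highest weight. An element
$y\in\mathcal Y_0$ acts on both vectors by the same scalar $\langle y\rangle$. The scalar product of
$\bra0v$ and $u\ket0$, for $v\in\mathcal Y_{-\sigma}$ and $u\in\mathcal Y_\sigma$, is
$\langle vu\rangle$.

\begin{theorem}\label{rank}
The algebra $\mathcal Y_0$ is generated by the $\kappa_i^{-1}$ and the coefficients of the $T_I(x)$.
Consequently, suppose that the scalar product on
$\bra0\mathcal Y_{-\sigma}\times\mathcal Y_\sigma\ket0$ is not zero. Then its multiples are the only
bilinear forms $F$ on this space with $T_I(x)F=FT_I(x)$ for all $I$.
\end{theorem}

\begin{proof}
We use the Poincar\'e--Birkhoff--Witt theorem: ordered monomials in the generators form a basis
\cite{Mol,GM}, in the trigonometric case already over $\mathbb Q[q,q^{-1}]$. Give $t_{ij}^{(r)}$ the
degree $r$. Let $\mathcal P$ be the associated graded algebra in the rational case, and the
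specialisation at $q=1$ in the trigonometric case. It is a commutative Poisson algebra. Up to
normalisation, the defining relations give for $\{T_{ij}(x),T_{kl}(y)\}$ the respective expressions
\begin{gather*}
\frac{T_{kj}(x)T_{il}(y)-T_{kj}(y)T_{il}(x)}{x-y},\\
\Big(\frac{x+y}{x-y}+\sgn(i-k)\Big)T_{kj}(x)T_{il}(y)
-\Big(\frac{x+y}{x-y}+\sgn(l-j)\Big)T_{kj}(y)T_{il}(x).
\end{gather*}
Regard each non-zero $t_{ij}^{(r)}$ other than the $\kappa_i$ as an \emph{edge} from $i$ to $j$.
Extracting coefficients, we find for two edges
\begin{equation}\label{br}
\{t_{ij}^{(r)},t_{kl}^{(s)}\}
=\theta\big(\delta_{jk}\kappa_jt_{il}^{(p)}-\delta_{il}\kappa_it_{kj}^{(p)}\big)+\cdots .
\end{equation}
Here $(\theta,p)$ is $(1,r+s-1)$ or $(2,r+s)$ respectively. The omitted terms are multiples of
products of an edge $k\to j$ and an edge $i\to l$.

Let $\mathcal P'$ be the Poisson subalgebra generated by the $\kappa_i^{-1}$ and the coefficients of
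the ordinary principal minors. As for enveloping algebras \cite{BL}, a monomial of weight zero is a
product of powers of the $\kappa_i$ and of simple directed cycles. Each cycle has positive degree. We
show that every simple cycle lies in $\mathcal P'$, by induction on its degree $d$ and then on the size
of its vertex set $I$. Loops are coefficients of the $T_{ii}$, so let $|I|\geq2$. By induction,
$\mathcal P'$ contains all monomials of degree $d$ and weight zero with at least two cycles.

Let $\zeta_1,\zeta_2\in\mathcal P'$ be simple cycles, not both loops, whose only common vertex is $i$
and whose bracket has degree $d$. Together they form a closed path which visits $i$ twice. Skip one
visit or the other, merging its two edges as in \eqref{br}. This gives two simple cycles $\zeta$ and
$\zeta'$. By \eqref{br}, $\{\zeta_1,\zeta_2\}$ equals $\pm\theta\kappa_i(\zeta-\zeta')$ plus monomials
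with two edges leaving $i$. The latter contain at least two cycles. Hence
$\zeta-\zeta'\in\mathcal P'$.

These moves connect all simple cycles of degree $d$ on $I$. In the rational case, the choice
$\zeta_1=t_{ii}^{(2)}$ shifts one unit of degree between the two edges at $i$. For $|I|\geq3$, the
choice $\zeta_1=t_{ij}^{(1)}t_{ji}^{(1)}$ exchanges the adjacent vertices $i$ and $j$. In the
trigonometric case, give the edge $t_{ij}^{(r)}$ the length $rN+i-j>0$. A simple cycle of degree $d$
is then obtained by lifting each $i\in I$ from $\ZZ/N\ZZ$ to $\ZZ/dN\ZZ$ and visiting the lifts in
decreasing cyclic order. Two different lifts of $i$ cut this circle into two cycles $\zeta_1,\zeta_2$
of smaller degree. The corresponding move replaces one lift by the other.

The coefficient of $x^{-d}$ in the minor on $I$ is $\pm$ the sum of all these cycles, plus terms which
lie in $\mathcal P'$ by induction. Hence each cycle lies in $\mathcal P'$, and $\mathcal P'$ is the
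whole component of $\mathcal P$ of weight zero.

Let $\mathcal Y'\subset\mathcal Y_0$ be the subalgebra in the statement. In the rational case its
associated graded algebra contains $\mathcal P'$, so $\mathcal Y'=\mathcal Y_0$. In the trigonometric
case, work over $\mathbb Q(q)$ and intersect $\mathcal Y'$ with the span of the ordered monomials over
the local ring $\mathbb Q[q]_{(q-1)}$. The image of this intersection at $q=1$ is a Poisson subalgebra
containing $\mathcal P'$. Everything is graded by the degree and by the multiplicities of the row
indices, and the components of $\mathcal Y_0$ have finite rank. Nakayama's lemma gives
$\mathcal Y'=\mathcal Y_0$.

Finally, a form $F$ as in the statement commutes with $\mathcal Y_0$. Choose
$u_0\in\mathcal Y_\sigma$ and $v_0\in\mathcal Y_{-\sigma}$ with $\langle v_0u_0\rangle=1$. Since
$uv_0\in\mathcal Y_0$,
\[
F(\bra0v,u\ket0)=F(\bra0v,uv_0u_0\ket0)=F(\bra0vuv_0,u_0\ket0)
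=\langle vu\rangle\,F(\bra0v_0,u_0\ket0).\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

For the six-vertex model of \cite{Gal}, the dimension of the space of solutions is now known for all
values of the parameters. When $\Delta\neq0$ and $n\leq L_0$, the polynomial structure used there is a
consequence of the equations, and every solution is a multiple of the scalar product.

Two questions remain outside our results. For $\Delta=0$ and weights with $h\equiv0$ and
$S_n\not\equiv0$, we have only the lower bound in Theorem~\ref{main}(iii). Such weights do not occur
for the spin-$\frac12$ chain. Also, Theorem~\ref{rank} is less general than Theorem~\ref{main}. It
concerns bilinear forms on highest weight modules, that is, solutions which are formal series in the
spectral parameters, and its trigonometric case excludes algebraic $q$. The free-fermion solutions
suggest that some restriction on $q$ is needed. We have not determined the exact one for $N\geq3$.

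\appendix

\section{Relations for an arbitrary highest weight}
\label{app:rel}

We deduce Lemma~\ref{lem:rel} from the spin chain. Each assertion involves a finite set $Z$, in which
some disjoint couples of points may be constrained to differ by $\gamma$. It says that the coefficient
of each symbol $\ket{Y'}$ in a certain expression vanishes. This coefficient is linear in
$(\alpha(z),\delta(z))$ for every $z\in Z\setminus Y'$, and does not involve the other values. It is
analytic in $\gamma$ and in the points, as long as $Z$ stays separated. So it is enough to prove that
it vanishes for generic $\gamma$, generic points subject to the constraints, and an open set of ratios
$\delta(z)/\alpha(z)$.

For the chain, our formulas are the true action on the vectors $\prod_{u\in Y}B(u)\ket0$, and all the
assertions hold for these vectors. It remains to check two facts for large $L$ and generic $\mu_j$.

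First, these vectors are linearly independent for $Y\subset Z$. It suffices to see this when all
$\mu_j=0$. By the coordinate form of Bethe vectors \cite{KBI}, the component with down spins at
$x_1<\dots<x_n$ is then a combination of the exponentials $\prod_i(b(u_i)/a(u_i))^{x_i}$, one for each
ordering $(u_1,\dots,u_n)$ of $Y$. Up to a non-zero factor, the coefficient is a product of functions
$f$, one for each two elements of $Y$, with arguments arranged according to the ordering. For at least
one ordering it is non-zero. The numbers $b(z)/a(z)$, $z\in Z$, are distinct and non-zero. Hence all
these exponentials are independent for large $L$.

Second, the ratios $\delta(z)/\alpha(z)$, $z\in Z$, fill an open set as the $\mu_j$ vary. The derivative
of $\log(\delta(z)/\alpha(z))$ with respect to $\mu_j$ is $-c/(a(z-\mu_j)b(z-\mu_j))$. For generic
$\gamma$, each of these functions of $\mu_j$ has a pole which the others do not have. So they are
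independent, and the Jacobian has rank $|Z|$ for $L\geq|Z|$ and generic $\mu_j$.

The same argument shows that the recursive definition of $C(z)\ket Y$ does not depend on the order in
which the elements of $Y$ are treated. \qed

\section{Cancellation}
\label{app:cancel}

Let $e_j(\lambda)=e^{(n-2j)\lambda}$ for $0\leq j\leq n$. For any $n+1$ pairs $\{s_k,s_k+\gamma\}$ we
claim that, on level $n$,
\begin{equation}\label{det}
\det\Big(A(s_k)A(s_k+\gamma)\,e_j(s_k+2\gamma)-\alpha(s_k)\alpha(s_k+\gamma)\,e_j(s_k)\Big)_{0\leq j,k\leq n}=0 .
\end{equation}
By the argument of Appendix~\ref{app:rel}, it is enough to prove this for a generic chain. There the
commuting operators $A(\lambda)$ are triangular in the spin basis. Their diagonal entries on level $n$
are the distinct functions $\alpha(\lambda)Q(\lambda)/Q(\lambda+\gamma)$, where
$Q(\lambda)=\prod_{j\in J}b(\lambda-\mu_j)$ and $|J|=n$. So they are simultaneously diagonalisable. On
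an eigenvector, $A(s)A(s+\gamma)Q(s+2\gamma)=\alpha(s)\alpha(s+\gamma)Q(s)$. Since $Q$ is a non-zero
combination of the $e_j$, the columns in \eqref{det} are dependent. This proves the claim.

Lemma~\ref{lem:cancel} is used under the assumption $S_n\not\equiv0$, and is to be read with its
consequence $\alpha\not\equiv0$. The term of \eqref{det} without operators is then
$\pm\det(e_j(s_k))\prod_k\alpha(s_k)\alpha(s_k+\gamma)\neq0$. Every other term has a factor
$A(s_k)A(s_k+\gamma)$. Given $(X|Y)$, choose the pairs outside $X\cup Y$ and multiply $H$ on the right
by \eqref{det}. This gives $H(X|Y)=0$. \qed

\section{Operators of rank one}
\label{app:P}

Formula \eqref{rankone} follows from the definition of $S_n$ and Lemma~\ref{lem:rel}. An operator $B$
moves to the right through $A$ and $D$ by the transpose of \eqref{AC}. It moves through $G$ by
\[
B(z)G(x,y)=G(x,y)B(z)-B(x)K(y,z)
\]
and \eqref{CB}. So if $\omega$ is a word in $A,D,G$, then $B(u)\omega C(w)$ is a combination of terms
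$\omega'B(u')C(w)=\omega'G(u',w)$, where $\omega'$ is again such a word. The set of arguments is
unchanged. Lemma~\ref{lem:P} follows by induction on $n$. \qed

\section{Non-vanishing for the spin chain}
\label{app:chain}

We show that, for the weights \eqref{chain}, $S_n\not\equiv0$ if and only if $n\leq L_0$. A closed
string contributes the same factor to $\alpha$ and to $\delta$, up to sign. Every term of $S_n$
contains $n$ values of $\alpha$ and $n$ values of $\delta$, one value at each point. So deleting the
string divides $S_n$ by a non-zero function, and we may assume that $L=L_0$.

Clearly $S_n\equiv0$ for $n>L$. It remains to prove that $S_L\not\equiv0$. We have
$S_L(X|Y)=\mathcal Z_L(X)\mathcal Z_L(Y)$, where $\mathcal Z_L$ is the domain wall partition function.
By \cite{Kor}, it is symmetric in the $\mu_j$ and satisfies
\[
\mathcal Z_L(u_1,\dots,u_L)\big|_{u_1=\mu_1}
=c\prod_{j=2}^La(\mu_1-\mu_j)a(u_j-\mu_1)\;\mathcal Z_{L-1}(u_2,\dots,u_L),
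\]
where $\mathcal Z_{L-1}$ has inhomogeneities $\mu_2,\dots,\mu_L$ and $\mathcal Z_0=1$. There is no
closed string, so we can number the $\mu_j$ in such a way that none is congruent to $\mu_1+\gamma$
modulo $\ii\pi$. The prefactor is then a non-zero function, and $\mathcal Z_L\not\equiv0$ by induction.

Finally, let $\Delta=0$ and $r=\delta/\alpha$. Then $r(\lambda)r(\lambda+\gamma)=(-1)^L$. If
$h\equiv0$, then $r(\lambda+\gamma)=r(\lambda)$, so $r$ is constant and $S_1\equiv0$. Hence
$h\not\equiv0$ whenever $1\leq n\leq L_0$. Corollary~\ref{cor} now follows from Theorem~\ref{main}.
\qed

\end{document}
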